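\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\UU}{\mathbb U}
\newcommand{\HH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\df}{\mathfrak d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\allowdisplaybreaks[2]
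\title{Hyperbolic multi-bubbles with two arbitrary volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\ge4$ and $3\le k\le n+1$. We show that the standard $k$-bubble is the only perimeter minimizer in $\Hn$ when two of the volumes are arbitrary and the others are sufficiently small. The small volumes may have any ratios. The main step is a quadratic stability inequality for Euclidean multi-bubbles whose constant depends on the dimension alone. The hyperbolic conjecture for three or more arbitrary volumes is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statements}
The multi-bubble conjecture predicts that standard clusters are the least-area enclosures of $k\le n+1$ prescribed volumes in an $n$-dimensional space form. It is now a theorem in $\R^n$ and $\Sn$. This paper treats hyperbolic space, with any number of bubbles in the conjectured range.

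A $k$-cluster is a measurable partition $\Omega=(\Omega_0,\ldots,\Omega_k)$, taken up to null sets, in which $\Omega_1,\ldots,\Omega_k$ have finite volume and finite perimeter. The cell $\Omega_0$ is the exterior. Put
\[
 \Sigma_{il}=\partial^*\Omega_i\cap\partial^*\Omega_l,\qquad
 P(\Omega)=\sum_{i<l}\HH^{n-1}(\Sigma_{il}).
\]
A cluster in $\R^n$ or $\Sn$ is standard if it is a M\"obius image of the partition of $\Sn$ generated by a regular simplex. A cluster in $\Hn$ is standard if, in the Poincar\'e ball, it is a standard Euclidean cluster whose finite cells are relatively compact in the ball. Each positive volume vector belongs to exactly one standard cluster up to isometry (Lemma~\ref{lem:model}).

\begin{theorem}[Hyperbolic multi-bubbles]\label{thm:hyp}
For $n\ge4$ and $M>0$ there is $\eps=\eps(n,M)>0$ with the following property. Let $3\le k\le n+1$ and
\[
 0<v_1,v_2\le M,\qquad 0<v_3,\ldots,v_k\le\eps.
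\]
Then the standard $k$-bubble has least perimeter among all $k$-clusters in $\Hn$ with volumes $v$. Up to isometries and null sets, it is the only minimizer.
\end{theorem}

In particular, for $n\ge4$ the hyperbolic conjecture holds for all $k\le n+1$ whenever the total volume is below a dimensional constant. The proof rests on a Euclidean result which is uniform in the volumes.

\begin{theorem}[Uniform Euclidean stability]\label{thm:stab}
Let $n\ge4$ and $1\le k\le n+1$. For every $k$-cluster $\Omega$ in $\R^n$ with positive volumes $v$ there is a standard cluster $S$ with the same volumes such that
\[
 \sum_{i=1}^k v_i^{\frac{n-1}{n}}\left(\frac{|\Omega_i\sd S_i|}{v_i}\right)^2
 \le C_n\bigl(P(\Omega)-P(S)\bigr).
\]
The constant $C_n$ depends only on $n$.
\end{theorem}

\subsection*{Earlier work}
Milman--Neeman \cite{MNS} found the structure of Euclidean and spherical minimizers for $k\le n$ and proved the conjecture for $k\le\min(4,n)$. Wang \cite{W1} obtained all $k\le n$. The case $k=n+1$ was then proved in \cite{W3,Crit,Xu}, through a sharp first-moment inequality and a comparison along M\"obius orbits. Lu--Wang--Wang--Xia--Zhang \cite{LG} extended that method to lower Ricci bounds.

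In hyperbolic space, Cotton--Freeman \cite{CF} treated double bubbles in $\mathbb H^2$ and equal volumes in $\mathbb H^3$. Wang proved the double-bubble theorem for all $n\ge3$ \cite[Theorem 1.3]{W1} and the triple-bubble theorem in $\mathbb H^2$ \cite{W2}. Milman--Xu \cite{MX} showed that all standard hyperbolic bubbles have nonnegative second variation. Theorem~\ref{thm:hyp} uses Wang's double-bubble theorem and extends it, for $n\ge4$, by up to $n-1$ further cells. We know of no earlier minimality result for three or more bubbles in these dimensions.

For $k=1$, Theorem~\ref{thm:stab} is due to Fusco--Maggi--Pratelli \cite{FMP}. Quadratic stability for planar double bubbles is due to Cicalese--Leonardi--Maggi \cite{CLM}; see \cite[Section 1.1]{Xu} for double bubbles in higher dimensions.

\subsection*{Contributions and method}
A cluster in the Poincar\'e ball has an isoperimetric deficit in the hyperbolic metric, in the Euclidean metric, and in every conformal round metric. All of these vanish on standard clusters. We express each deficit through the same paired calibration, in the sense of Lawlor--Morgan \cite{LM}. It is built from the conformally flattening potential used in \cite{MX}. The deficit becomes a difference of nonnegative terms, and a change of metric only changes their weights.

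To use this formula we must bound its terms separately by the Euclidean deficit, although the cells may have very different sizes. The Euclidean deficit controls an integral, over all positions and scales, of the defect in the first-moment inequality. A gradient flow finds a position and scale at which all cells are visible. From there we compare the cluster with a single standard cluster at every larger scale. This is a compactness argument of Bianchi--Egnell type \cite{BE}, and it is where $n\ge4$ is needed.

Finally we divide a sequence of hypothetical counterexamples by its Euclidean deficit. The limit splits into the second variation at a double bubble and a concentrated part, which we treat as in Lions \cite{Lions}. Both parts are nonnegative in the hyperbolic metric. If they vanish there, they also vanish in the Euclidean metric, which is impossible.

\subsection*{Proof architecture}
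\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Section~\ref{sec:prelim} contains the model estimates, the imported results and the calibration identity.
\item Sections~\ref{sec:visible}--\ref{sec:euclid} prove Theorem~\ref{thm:stab} for arbitrary clusters.
\item Sections~\ref{sec:tools}--\ref{sec:hyp} deduce Theorem~\ref{thm:hyp}.
\end{enumerate}

\section{Notation and preliminary results}\label{sec:prelim}
Throughout, $n\ge4$, $m=n-1$ and $k\le n+1$. The notation $A\asymp B$ means $cA\le B\le CA$. For objects indexed by labels we write $a_{il}=a_i-a_l$.

\subsection{Scores and conformal metrics}
Let $\cQ$ be the space of functions $q(x)=\frac\alpha2|x|^2+b\cdot x+d$ on $\R^n$, with the Lorentzian form $\langle q,q\rangle=|b|^2-2\alpha d$. Then
\begin{equation}\label{eq:lorentz}
 \nabla q\cdot\nabla q'=\langle q,q'\rangle+\alpha q'+\alpha'q.
\end{equation}
A M\"obius map $T$ acts by $q\mapsto q\circ T/|DT|$. These are exactly the Lorentz transformations preserving positive functions.

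A tuple of scores $\psi=(\psi_0,\ldots,\psi_k)$ in $\cQ$ is \emph{standard} if $\langle\psi_{il},\psi_{il}\rangle=1$ for $i\ne l$. We normalize $\psi_0=0$ and write $\alpha_i$ for the coefficient $\alpha$ of $\psi_i$. The standard partitions are
\[
 S_i(\psi)=\{\psi_i<\psi_l\text{ for all }l\ne i\}.
\]

If $\langle Y,Y\rangle=-\sigma$, the metric $Y^{-2}|\mathrm dx|^2$ on $\{Y>0\}$ has curvature $\sigma$. We use
\[
 Y=1,\qquad Y_H=1-\frac{|x|^2}4,\qquad
 Y_y=\frac1{K_y},\quad K_y(x)=\frac{2r}{r^2+|x-z|^2}.
\]
Here $y=(z,r)$ ranges over the upper half-space model $\UU$ of $\mathbb H^{n+1}$. In the metric $Y$ the pressures of $S(\psi)$ are $m\kappa_i$, where $\kappa_i=-\langle\psi_i,Y\rangle$.

The map $\omega(x)=\nabla_y\log K_y(x)$ identifies $(\R^n\cup\{\infty\},K_y^2|\mathrm dx|^2)$ with the unit sphere of $T_y\UU$. Denote its volume by $\vol_y$. With $\hat q(y)=-\langle q,Y_y\rangle=(q(z)+\alpha r^2/2)/r$, one has
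\begin{equation}\label{eq:kernel}
 \begin{gathered}
 K_yq=\hat q(y)+\nabla\hat q(y)\cdot\omega,\qquad \Delta_yK_y^s=s(s-n)K_y^s,\\
 |\omega(x)-\omega(x')|^2=K_y(x)K_y(x')|x-x'|^2.
 \end{gathered}
\end{equation}
Since $|\nabla_y\log K_y|=1$, a positive integral of a power of $K_y$ changes by a bounded factor on each unit ball of $\UU$. We call this the Harnack property.

\subsection{The standard family}
\begin{lemma}[Model estimates]\label{lem:model}
Let $\sigma\in\{-1,0,1\}$. Up to isometry, standard clusters are parametrized by $\kappa\in\R^k$ if $\sigma=1$, and by $\kappa\in(\sqrt{-\sigma},\infty)^k$ otherwise. The map $\kappa\mapsto V=(V_1,\ldots,V_k)$ is a diffeomorphism onto the admissible positive volumes. If $I_\sigma(V)$ is the standard perimeter, then
\[
 \nabla I_\sigma=m\kappa,\qquad D_\kappa V=-F,\qquad
 a^TFa=\sum_{i<l}w_{il}a_{il}^2\quad(a_0=0).
\]
For any nonzero $\phi\ge0$ in $\cQ$ orthogonal to the scores,
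\begin{equation}\label{eq:weights}
 w_{il}=\frac1{\tau_Y}\int_{\Sigma_{il}}\phi\,Y^{-n}\dd\HH^m,\qquad \tau_Y=-\langle\phi,Y\rangle.
\end{equation}
Put $\delta_i=V_i^{1/n}$, with $\delta_0=\infty$ if $\sigma\le0$. Assume $V_0\ge c$ if $\sigma=1$, and $|V|\le C$ if $\sigma=-1$. Then
\begin{equation}\label{eq:green}
 w_{il}\asymp\min(\delta_i,\delta_l)^{n+1},\qquad
 (F^{-1})_{il}\asymp\max(\delta_i,\delta_l)^{-n-1}.
\end{equation}
Also $\delta_i^{-1}\asymp\kappa_i$ if $\sigma\le0$, and $\delta_i^{-1}\asymp1+\kappa_i-\min_l\kappa_l$ if $\sigma=1$.
\end{lemma}
\begin{proof}
Let $\sigma\le0$. The finite cells fill the union of the sets $\{\psi_i<0\}$. These are therefore geodesic balls, and $\kappa_i>\sqrt{-\sigma}$. The function $Y+\kappa_1\psi_1$ is timelike and positive. Hence so is the projection of $Y$ onto the orthogonal complement of the scores. The last assertion is also true for $\sigma=1$.

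Normalize this projection to a unit timelike vector $\phi^*$, pass to the round metric $(\phi^*)^{-2}|\mathrm dx|^2$, and divide all elements of $\cQ$ by $\phi^*$. On $\Sn$ we obtain
\begin{equation}\label{eq:normal}
 \psi_i=p_i\cdot x,\qquad Y=\sqrt{|\xi|^2+\sigma}-\xi\cdot x,\qquad \kappa_i=p_i\cdot\xi,
\end{equation}
where $p_0=0,p_1,\ldots,p_k$ is a unit regular simplex in $\R^k$ and $\xi\in\R^k$. Conversely, for admissible $\kappa$ each $Y+\kappa_i\psi_i$ in \eqref{eq:normal} is positive. Thus $Y>0$ on the closed finite cells. This gives the parametrization.

For $i\ge1$ we claim that
\begin{equation}\label{eq:student}
 V_i=c_{n,k}\int_{Z_i}(|\zeta|^2+\sigma)^{-\frac{n+k}2}\dd\zeta,\qquad
 Z_i=\{\zeta\in\R^k:p_i\cdot\zeta+\kappa_i=\min_l(p_l\cdot\zeta+\kappa_l)\}.
\end{equation}
For $\sigma=1$ this is \cite[Lemma 2.4]{LG}, and scaling gives all $\sigma>0$. By \eqref{eq:normal}, for positive $\kappa$ both sides are analytic in $\sigma>-\min\kappa_i^2$. The claim follows.

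Differentiation shows that $w_{il}$ is the integral of the density in \eqref{eq:student} over $Z_i\cap Z_l$. Varying $\psi_i$ in the direction $a_i\phi$ gives \eqref{eq:weights}. The first variation of perimeter gives $\nabla I_\sigma=m\kappa$.

The sets $Z_i$ and $Z_i\cap Z_l$ are translates of fixed convex cones of dimensions $k$ and $k-1$. Their distances from the origin are comparable to $\kappa_i-\min\kappa$ and $\max(\kappa_i,\kappa_l)-\min\kappa$. This gives the estimates for $V_i$ and $w_{il}$, provided that $\kappa_i\ge1+c$ when $\sigma=-1$. If $\sigma=-1$ and $\kappa_i\downarrow1$, then $Z_i$ contains an outward half-ball of fixed radius centered at $-\kappa_ip_i$, so $V_i\to\infty$. Thus the volume map is a proper local diffeomorphism, and hence a diffeomorphism.

The maximum principle for the graph Laplacian gives
\[
 0\le(F^{-1})_{il}\le(F^{-1})_{ll}\le w_{l0}^{-1}.
\]
The equation $FF^{-1}=\mathrm{Id}$ gives $(F^{-1})_{ll}\ge F_{ll}^{-1}$ and $(F^{-1})_{il}\ge w_{il}F_{ii}^{-1}(F^{-1})_{ll}$. Taking $\delta_i\le\delta_l$ proves \eqref{eq:green}.
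\end{proof}

The profile $I_\sigma$ is concave. By the pressure bounds it extends continuously to zero volumes, where it is the profile with fewer cells. For a cluster in the metric $Y$ we write
\[
 D_Y(\Omega)=P_Y(\Omega)-I_\sigma(V_Y(\Omega)),\qquad D=D_1.
\]

\begin{lemma}[The cost of the smallest cells]\label{lem:small}
Fix $0\le j<k$. There is a continuous function $J$ on $[0,\infty)^{k-j}$, homogeneous of degree $m/n$, such that $J(u)\asymp|u|^{m/n}$ and
\[
 J(u+u')<J(u)+J(u')\qquad(u,u'\ne0).
\]
Let $V=(V',u)$ satisfy the assumptions of \eqref{eq:green}. If $|u|/\min_{i\le j}V_i\to0$, and also $|u|\to0$ when $\sigma\ne0$, then
\[
 I_\sigma(V',u)-I_\sigma(V',0)=(1+o(1))J(u).
\]
For $j=0$ we have $J=I_0$.
\end{lemma}
\begin{proof}
Put $\sigma=0$ and $\kappa_1=\cdots=\kappa_j=0$ in \eqref{eq:student}, and keep the volumes with $i>j$. The preceding proof shows that the resulting map has a smooth inverse $\kappa^0(u)$. It is homogeneous of degree $-1/n$, and $-D\kappa^0$ obeys the second estimate in \eqref{eq:green}. Set $J=n\kappa^0\cdot u$. Then $\nabla J=m\kappa^0$ and $\partial_i\partial_lJ\le-c|u|^{-(n+1)/n}$, which gives strict subadditivity.

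In the stated limit, replacing $\sigma,\kappa_1,\ldots,\kappa_j$ by zero multiplies each $V_i$ with $i>j$ by $1+o(1)$. By \eqref{eq:green}, $\log\kappa^0_i$ is Lipschitz in the variables $\log u_l$. Hence $\kappa_i=(1+o(1))\kappa_i^0(u)$. Integrate along the segment $(V',su)$, $0<s\le1$.
\end{proof}

\subsection{Imported results}
For a matrix $c$ with rows $c_1,\ldots,c_k$ put $\|c\|_F^2=\tr(c^TFc)$ and $\|c\|_*^2=\tr(c^TF^{-1}c)$.

\begin{proposition}[Wang; Xu: nonnegative curvature]\label{ext:sphere}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In $\R^n$ and $\Sn$ the deficit is nonnegative, and it vanishes only on standard clusters.
\item For a measurable partition of $\Sn$ with positive volumes $V$, the matrix $N$ with rows $n\int_{\Omega_i}\omega$ satisfies $\|N\|_*^2\le I_1(V)$. Equality holds exactly for standard partitions.
\item Let a standard partition of $\Sn$ have scores $c_i\cdot\omega+\kappa_i$. If $\dot c$ is not of the form $cA$ with $A$ skew, then
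\[
 n\min_{\beta}\sum_{i<l}\int_{\Sigma_{il}}(\dot c_{il}\cdot\omega+\beta_{il})^2<\|\dot c\|_F^2.
\]
\end{enumerate}
\end{proposition}
Parts (i) and (ii) are \cite[Theorems 1.1--1.2 and (1.2)]{Xu}; see also \cite{W3,Crit}. Part (iii) restates \cite[Theorem 3.1]{Xu}. That theorem makes the assignment value a function of $cc^T$ with negative definite Hessian at the standard partition. Its gradient there is $F/2n$, and its second derivative in the direction $\dot c$ is the minimum in (iii) \cite[Lemmas 2.1 and 3.2]{Xu}. Now apply the chain rule.

\begin{proposition}[Milman--Neeman; Wang: hyperbolic minimizers]\label{ext:hyp}
In $\Hn$ a minimizing cluster exists for every volume vector \textup{\cite[Theorem 2.3]{MNS}}. Its film, the closure of the union of its interfaces, is connected \textup{\cite[Theorem 1.1]{Conn}}. For $k=2$ every minimizer is standard \textup{\cite[Theorem 1.3]{W1}}.
\end{proposition}

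\subsection{The gap, the calibration and the defect}
The \emph{gap} of a partition $\Omega$ relative to a tuple $\psi$ is
\[
 \gamma_\psi=\gamma^\Omega_\psi=\sum_i\psi_i\mathbf 1_{\Omega_i}-\min_l\psi_l\ge0,\qquad
 \Gamma_y(\psi)=\int\gamma_\psi K_y^{n+1}\dd x.
\]
If $\langle q,q\rangle=1$, then $|q|\ge\frac12\dist(\cdot,\{q=0\})$. Hence, for every ball $B$ of radius $s$,
\begin{equation}\label{eq:slab}
 |B\cap\{|q|\le h\}|\le Chs^m,\qquad
 \int_{B_s(0)\cap\{|q|\le h\}}\frac{\dd x}{|x|^2}\le Chs^{m-2}.
\end{equation}
The second bound follows from the first by dyadic summation, since $m>2$. Splitting at $\gamma_\psi=h$ and optimizing gives, for standard $\psi$,
\begin{equation}\label{eq:bathtub}
 |B\cap\{\gamma_\psi>0\}|^2\le Cs^m\int_B\gamma_\psi,\qquad
 \vol_y\{\gamma_\psi>0\}^2\le C\,\Gamma_y(\psi).
\end{equation}
Suppose that standard tuples $\psi$ converge to $\bar\psi$, that $\chi\to\bar\chi$, and that $t\to0$. Integration across the faces $\bar\Sigma_{il}$ of $S(\bar\psi)$ gives
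\begin{equation}\label{eq:expansion}
 t^{-2}\gamma^{S(\psi)}_{\psi+t\chi}\dd x\ \rightharpoonup\ \frac12\sum_{i<l}\bar\chi_{il}^2\,\HH^m\llcorner\bar\Sigma_{il}.
\end{equation}
The junctions contribute nothing, by \eqref{eq:slab}. After multiplication by $K_y^{n+1}$ the convergence holds on the whole sphere.

\begin{lemma}[One calibration for all metrics]\label{lem:calib}
Let $S=S(\psi)$ be a standard Euclidean cluster, and let $\phi=\frac12(\rho^2+|x-x_0|^2)$, $\rho>0$, be orthogonal to its scores. Put
\[
 X_i=\phi\nabla(\psi_i/\phi),\qquad
 \mu_Y=Y^{-n}\left(\frac{\rho^2Y}{\phi^2}+\frac{m\tau_Y}{\phi}\right).
\]
On the interface $\Sigma_{il}$ of a cluster $\Omega$, with $\nu_{il}$ the normal out of $\Omega_i$, put
\begin{equation}\label{eq:e}
 e=1-X_{il}\cdot\nu_{il}=\tfrac12|X_{il}-\nu_{il}|^2+\tfrac12\rho^2\psi_{il}^2/\phi^2.
\end{equation}
If $Y=Y_H$, assume that the finite cells of $\Omega$ and $S$ are relatively compact in $\{Y>0\}$. Then
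\begin{equation}\label{eq:calib}
 D_Y(\Omega)=\int e\,Y^{-m}\dd\HH^m-\int\gamma_\psi\,\mu_Y\dd x+\Br_Y.
\end{equation}
Here $\Br_Y=I_\sigma(V^*)+\nabla I_\sigma(V^*)\cdot(V-V^*)-I_\sigma(V)\ge0$, with $V=V_Y(\Omega)$ and $V^*=V_Y(S)$.
\end{lemma}
\begin{proof}
Identity \eqref{eq:lorentz} gives
\[
 |X_{il}|^2=1-\rho^2\psi_{il}^2/\phi^2,\qquad
 \operatorname{div}(Y^{-m}X_i)=m\kappa_iY^{-n}-\psi_i\mu_Y.
\]
The first formula proves \eqref{eq:e}. The second and the divergence theorem give
\[
 P_Y(\Omega)=\int eY^{-m}\dd\HH^m+m\kappa\cdot V-\sum_i\int_{\Omega_i}\psi_i\mu_Y.
\]
Subtract the same identity for $S$, on which $e=0$.
\end{proof}

For a partition with nonnull cells let $V_i(y)=\vol_y(\Omega_i)$. Then $\nabla V_i=n\int_{\Omega_i}\omega\dd\vol_y$. Proposition~\ref{ext:sphere}(ii) says that the \emph{defect}
\[
 \df(y)=I_1(V(y))-\|\nabla V(y)\|_*^2
\]
is nonnegative. It does not depend on which label is called $0$. Suppose $S(\psi)$ is standard and has volumes $V(y)$ at $y$. Put $c=\nabla\hat\psi(y)$. The moment matrix of $S(\psi)$ is $-Fc$, and $\|c\|_F^2=I_1(V(y))$. By \eqref{eq:kernel},
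\begin{equation}\label{eq:defect}
 2n\,\Gamma_y(\psi)=\df(y)+\|E\|_*^2,\qquad E=\nabla V(y)+Fc.
\end{equation}

\begin{lemma}[The deficit controls the defect]\label{lem:riesz}
Every Euclidean cluster satisfies
\[
 \int_\UU r^m\,\df\dd\vol_\UU\le CD(\Omega).
\]
\end{lemma}
\begin{proof}
We use the M\"obius comparison of \cite{W3,Xu}. The function $h(y)=D_{Y_y}(\Omega)$ is nonnegative. By \eqref{eq:kernel} and Lemma~\ref{lem:model}, $(\Delta+m)h=-m\df$. Thus $h$ dominates the Green potential of $m\df$ for $-\Delta-m$. On $\mathbb H^{n+1}$ this Green function is at least $c\,e^{-m\dist}$. By Lemma~\ref{lem:small}, $r^mh(0,r)\to2^mD(\Omega)$ as $r\to\infty$. Also $r^me^{-m\dist((0,r),(z',r'))}\to r'^m$. Apply Fatou's lemma.
\end{proof}

\section{A scale at which every cell is visible}\label{sec:visible}
We look for a point of $\UU$ at which no $V_i$ is small. Define
\[
 u=\Bigl(\sum_{i=0}^kV_i^{-1}\Bigr)^{-1/n},\qquad
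 \Lambda=u^m\bigl(1-|\nabla\log u|^2\bigr).
\]
Let $\theta_i=u^n/V_i$, and let $\mathsf m_i$ be the mean of $\omega$ over $\Omega_i$. Then $\sum\theta_i=1$ and $\nabla\log u=\sum\theta_i\mathsf m_i$. Therefore
\begin{equation}\label{eq:Lambda}
 \Lambda=u^m\sum_{i,l}\theta_i\theta_l(1-\mathsf m_i\cdot\mathsf m_l).
\end{equation}
By \eqref{eq:kernel},
\[
 2V_iV_l(1-\mathsf m_i\cdot\mathsf m_l)=\int_{\Omega_i}\int_{\Omega_l}|x-x'|^2K_y(x)^{n+1}K_y(x')^{n+1}.
\]
Hence $\Lambda$ has the Harnack property.

\begin{lemma}[The smallest cells stay together]\label{lem:together}
There is $\beta=\beta(n)>0$ such that $\Lambda\le C\df+Cu^{m+\beta}$.
\end{lemma}
\begin{proof}
We may assume that $u$ is small. Call the largest cell at $y$ cell $0$, and put $\delta_i=V_i^{1/n}$ and $\beta=(2n)^{-n-4}$. For some $b=\beta(2n)^s$ with $0\le s\le k+1$, no $\delta_i$ lies in $(u^{1-b},u^{1-2nb})$. Let $\mathcal S=\{i:\delta_i\le u^{1-b}\}$.

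Rearrange the partition, keeping all volumes, so that the cells in $\mathcal S$ fill one spherical cap. This can be done by changing a set of volume at most $Cu^{n(1-b)}$. The new moment matrix $N$ satisfies $\|N\|_*^2\le\|\nabla V\|_*^2+\df$.

Compare the two quadratic forms term by term, using \eqref{eq:green}. A term with an index outside $\mathcal S$ changes by at most
\[
 Cu^{n(1-b)}u^{-1+2nb}=Cu^{m+nb}.
\]
For $i,l\in\mathcal S$ we have $N_i\cdot N_l\ge n^2V_iV_l(1-Cu^{2(1-b)})$. The resulting error is at most $Cu^{(m+2)(1-b)}\le Cu^{m+1}$. Thus
\[
 \sum_{i,l\in\mathcal S}(F^{-1})_{il}V_iV_l(1-\mathsf m_i\cdot\mathsf m_l)\le C\df+Cu^{m+\beta}.
\]
By \eqref{eq:green}, $u^m\theta_i\theta_l\le C(F^{-1})_{il}V_iV_l$ for $i,l\in\mathcal S$. For $l\notin\mathcal S$ we have $\theta_l\le u^\beta$. Substitute in \eqref{eq:Lambda}.
\end{proof}

\begin{proposition}[A visible point]\label{prop:visible}
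Let $\Omega$ be a Euclidean cluster whose least volume is $\delta^n$. If $D(\Omega)\le\eta\delta^m$ with $\eta=\eta(n)$ small, there is $y=(z,r)$ such that $r\asymp\delta$ and $V_i(y)\ge c_n$ for $0\le i\le k$.
\end{proposition}
\begin{proof}
Everywhere $ru\le C\delta$. Along $(0,r)$, $ru$ tends to a limit $\ell\asymp\delta$ as $r\to\infty$. Start the flow $\dot y=\nabla\log u$ at a very high point of this line. Its speed is at most one, and
\[
 (\log u)^{\textstyle\cdot}=1-\Lambda/u^m,\qquad \bigl((ru)^m\bigr)^{\textstyle\cdot}\ge-m\,r^m\Lambda.
\]
Lemma~\ref{lem:together} and the Harnack property give
\[
 r^m\Lambda(y)\le C\int_{B(y,1)}r^m\df\dd\vol_\UU+C\delta^mu^\beta.
\]
Fix a small dimensional constant $u_0$. While $ru\ge\ell/2$ and $u\le u_0$, Lemma~\ref{lem:riesz} gives $\Lambda/u^m\le C\eta+Cu_0^\beta\le\frac12$. So $\log u$ grows at rate at least $\frac12$. As $\log u$ is $1$-Lipschitz, the path spends time at most $4$ in any unit ball.

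The total decrease of $(ru)^m$ is therefore at most $CD+C\delta^mu_0^\beta$. This is too small to bring $ru$ down to $\ell/2$. Hence the path reaches $u=u_0$, and there $r\asymp\delta$.
\end{proof}

\section{The gap along a vertical ray}\label{sec:ray}
Put $y_r=(0,r)$. For $2\le R\le\infty$ define
\[
 W_R(\psi)=\int_1^Rr^m\,\Gamma_{y_r}(\psi)\frac{\dd r}r=\int\gamma_\psi\,\varpi_R\dd x.
\]
The weight satisfies $\varpi_R\asymp(1+|x|)^{-2}$ for $|x|\le R$, and $\varpi_R\asymp R^{2n}|x|^{-2n-2}$ for $|x|\ge R$. In this section $\Omega$ is any measurable partition with $V_i(y_1)\ge c_n$ for all $i$.

A standard tuple with $W_R(\psi)\le1$ has bounded coefficients. Indeed, if $\hat\psi_{il}(y_1)=L$ is large, then $K_{y_1}\psi_{il}\ge cL$ off a cap of volume $c_n/2$, and so $\Gamma_{y_1}\ge cL$. We relabel so that $\alpha_0=0\le\alpha_i$. If $\alpha_i>0$, then
\begin{equation}\label{eq:far}
 1/\alpha_i\ge c,\qquad \psi_i\asymp\alpha_i|x|^2\quad\text{for }|x|\ge C/\alpha_i.
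\end{equation}
In particular $S_i(\psi)\subset B_{C/\alpha_i}(0)$. We call $\Omega_i\setminus B_{C/\alpha_i}(0)$ the \emph{far part} of $\Omega_i$. On it $\gamma_\psi\ge c\alpha_i|x|^2$.

\begin{lemma}[Matching the volumes]\label{lem:match}
Let $W=W_R(\psi)$ be sufficiently small. Let $r\in[1,R]$ be finite, $\dist(y,y_r)\le1$, and $s_i=\min(r,1/\alpha_i)$. There is a standard tuple $\psi'_i=\psi_i+a_i\phi$, with $\phi\asymp1+|x|^2$, whose cells have volumes $V(y)$ at $y$. Moreover
\begin{equation}\label{eq:a}
 |a_i|\le CW^{1/2}s_i^{-\frac{n+1}2},\qquad r|a_i|\le C(r/s_i)^{n+1}\Gamma_y(\psi)^{1/2}.
\end{equation}
If $s_i<r$, then
\begin{equation}\label{eq:symdiff}
 r^n\vol_y(\Omega_i\sd S_i(\psi'))\le CW^{1/2}s_i^{\frac{n+1}2},\qquad
 r^n\vol_y(\text{far part of }\Omega_i)\le Cs_iW.
\end{equation}
\end{lemma}
\begin{proof}
The bound on the far part follows from $r^nK_y^n\le C|x|^2\varpi_R$ there. Together with \eqref{eq:bathtub} on $B_{Cs_i}$, it gives the first estimate in \eqref{eq:symdiff} with $\psi$ in place of $\psi'$. For $s_i=r$ that estimate follows from the second inequality in \eqref{eq:bathtub}.

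By Lemma~\ref{lem:model}, $\vol_yS_i(\psi)\asymp(s_i/r)^n$, so all relative volume errors are small. Let $\kappa$ be the parameter belonging to $V(y)$. Integrate $\mathrm d\kappa=-F^{-1}\mathrm dV$ between the two volume vectors. By \eqref{eq:green} and \eqref{eq:bathtub}, the vector $(\kappa-\hat\psi(y))/r$ obeys both bounds in \eqref{eq:a}.

Let $G$ be the Gram matrix of $\psi_1,\ldots,\psi_k$. Let $\phi_0$ be the normalized projection of $Y_{y_1}$ onto their orthogonal complement. For small $a$ put
\[
 \phi_a=\phi_0+\frac{a^TG^{-1}\psi}{1+\sqrt{1+a^TG^{-1}a}}.
\]
Then $\psi+a\phi_a$ has Gram matrix $G$, and $\hat\phi_a(y)\asymp r$. The intermediate value theorem along the ray through $\kappa-\hat\psi(y)$ solves $a\,\hat\phi_a(y)=\kappa-\hat\psi(y)$. This proves \eqref{eq:a}, and $\psi'$ again satisfies \eqref{eq:far}.

Let $i\ne l$ and $s=\min(s_i,s_l)<r$. A point of $S_i(\psi)\cap S_l(\psi')$ lies in $B_{Cs}$ and satisfies $|\psi_{il}|\le CW^{1/2}s^{(3-n)/2}$. By \eqref{eq:slab} these points have measure at most $CW^{1/2}s^{(n+1)/2}$. This completes \eqref{eq:symdiff}.
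\end{proof}

\begin{proposition}[One model for all scales]\label{prop:ray}
There are $\eta_0,C>0$, depending only on $n$, such that for every finite $R\ge2$,
\[
 \inf_\psi W_R(\psi)\le\eta_0\quad\Longrightarrow\quad
 \inf_\psi W_R(\psi)\le C\int_\UU r^m\df\dd\vol_\UU.
\]
The infima are over standard tuples.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of partitions, radii $R$ and minimizing tuples $\psi$ such that
\[
 0<W:=W_R(\psi)\to0,\qquad \int_\UU r^m\df\dd\vol_\UU=o(W).
\]
We suppress its index and pass to subsequences freely.

\emph{Step 1: choice of a scale.}
Put $\ell_i=\min(R,1/\alpha_i)$, $g(r)=r^m\Gamma_{y_r}(\psi)$ and $[s]=\min(s,1/s)^{1/2}$. Define
\[
 \bar g(r)=\int_1^R[r/s]\,g(s)\frac{\dd s}s+W\sum_{i=0}^k[r/\ell_i].
\]
Then $\int_1^R\bar g\dd r/r\le CW$. For a small $c$, the set $\{g\ge c\bar g\}$ therefore carries at least half of $\int_1^Rg\dd r/r=W$. Also
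\[
 \int_1^Rr^m\min_{\dist(y,y_r)\le1}\df(y)\,\frac{\dd r}r=o(W).
\]
Hence there are $r$ in that set and $y$ with $\dist(y,y_r)\le1$ such that
\[
 \df(y)=o(t^2),\qquad t^2:=\Gamma_y(\psi)\asymp r^{-m}g(r).
\]
The Harnack property gives $g\le C\bar g$. It follows that
\begin{equation}\label{eq:envelope}
 g(s)\le C[r/s]^{-1}g(r)\quad(1\le s\le R),\qquad g(r)\ge c\,[r/\ell_i]\,W.
\end{equation}

Put $\eps_i=\min(1,\ell_i/r)$ and $T^2=Wr^{-m}$. Call $i$ \emph{small} if $\eps_i\to0$, and \emph{visible} otherwise. Label $0$ is visible. From \eqref{eq:far}, \eqref{eq:envelope} and $W\to0$,
\begin{equation}\label{eq:T}
 t\le CT,\qquad T=o(\eps_i^{m/2})\ \text{ for all }i,\qquad \eps_iT=o(t)\ \text{ for small }i.
\end{equation}
All limits below are taken after dilating by $1/r$. Then $y$ converges, and the visible scores converge to a standard tuple $\bar\psi$. On compact subsets of the sphere not containing $0$, a small score satisfies $K_y\psi_i\asymp1/\eps_i$.

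\emph{Step 2: a better model at this scale.}
Take $\psi'$ from Lemma~\ref{lem:match}, and let $E$ be as in \eqref{eq:defect}. Since the volumes agree,
\[
 E_i=n\int(\mathbf 1_{\Omega_i}-\mathbf 1_{S_i(\psi')})\,(\omega-\omega(0))\dd\vol_y.
\]
Let $i$ be small. Off the far part, $|\omega-\omega(0)|\le C\eps_i$ on the support of this integrand. The far part has volume at most $C\eps_iT^2$, and on it $|\omega-\omega(0)|^2\le C\eps_iK_y\gamma_\psi$. By \eqref{eq:symdiff}, the Cauchy--Schwarz inequality and \eqref{eq:T},
\begin{equation}\label{eq:smallrow}
 \eps_i^{-\frac{n+1}2}|E_i|\le C\eps_iT+C\eps_i^{-m/2}Tt=o(t).
\end{equation}
For visible $i$, \eqref{eq:a} gives $K_y|\psi_i'-\psi_i|\le Ct$. Then \eqref{eq:bathtub} and \eqref{eq:symdiff} give $E_i=O(t)$.

Let $\bar F$ and $\bar c$ be the matrices of the limiting partition. Obtain $\psi''$ from $\psi'$ by a rotation $e^{tA}$ of the sphere, and redefine $E$ accordingly. A small row of $E$ changes by $O(t\eps_i^n)$, so \eqref{eq:smallrow} persists. The limit $\bar E$ of the visible rows of $E/t$ changes by $\bar F\bar cA$. Choose $A$ so that $\dot c=-\bar F^{-1}\bar E$ is $\bar F$-orthogonal to all $\bar cA'$ with $A'$ skew.

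Decrease $F$ by keeping only the edges between visible labels and the edges from small labels to $0$. The former weights converge to those of $\bar F$, by \eqref{eq:weights}. Hence \eqref{eq:defect}, \eqref{eq:green} and \eqref{eq:smallrow} give
\begin{equation}\label{eq:upper}
 2n\,\Gamma_y(\psi'')\le t^2\|\dot c\|_{\bar F}^2+o(t^2).
\end{equation}

For a lower bound let $K_yh_i=\dot c_i\cdot\omega+\beta_i$ for visible $i$, with the optimal $\beta$ of Proposition~\ref{ext:sphere}(iii). Let $h_i=0$ for small $i$. With $S''=S(\psi'')$,
\[
 0\le\gamma^\Omega_{\psi''+th}=\gamma^\Omega_{\psi''}+t\sum_i(\mathbf 1_{\Omega_i}-\mathbf 1_{S_i''})h_i+\gamma^{S''}_{\psi''+th}.
\]
Integrate against $K_y^{n+1}$. A cap of radius $\theta$ about $0$ contributes $O(\theta^mt^2)$ to the last term, by \eqref{eq:slab}. Off this cap, \eqref{eq:expansion} applies to the visible scores. Thus
\[
 \liminf\frac{2n\,\Gamma_y(\psi'')}{t^2}\ge2\|\dot c\|_{\bar F}^2-n\sum_{i<l}\int_{\bar\Sigma_{il}}(\dot c_{il}\cdot\omega+\beta_{il})^2.
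\]
If $\dot c\ne0$, the right side exceeds $\|\dot c\|_{\bar F}^2$, con\-tra\-dict\-ing \eqref{eq:upper}. Therefore
\begin{equation}\label{eq:better}
 \Gamma_y(\psi'')=o(t^2).
\end{equation}

\emph{Step 3: the correction.}
For visible $i$ let $\chi_i=\lim(\psi_i''-\psi_i)/t$. Both tuples are standard, so $\chi=\mathsf A\bar\psi$ for an operator $\mathsf A$ on $\cQ$ which is skew for the Lorentzian form. On a compact subset of the sphere not containing $0$,
\begin{equation}\label{eq:replace}
 K_y|\gamma^\Omega_\psi-\gamma^{S''}_\psi|\le CK_y\gamma^\Omega_{\psi''}+Ct\,\mathbf 1_{\{\gamma^\Omega_{\psi''}>0\}}.
\end{equation}
By \eqref{eq:better} and \eqref{eq:bathtub}, the right side has integral $o(t^2)$. So \eqref{eq:expansion} gives, away from $0$,
\begin{equation}\label{eq:limitgap}
 t^{-2}\gamma_\psi\dd x\ \rightharpoonup\ \frac12\sum_{i<l}\chi_{il}^2\,\HH^m\llcorner\bar\Sigma_{il}.
\end{equation}
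No mass is lost at $0$. If $r$ is bounded, there are no small labels and \eqref{eq:replace} holds everywhere. If $r\to\infty$, the ball $B_{\theta r}$ contributes at most $C\theta^2r^{-m}g(\theta r)\le C\theta^{3/2}t^2$ to $\Gamma_y(\psi)$. Hence the limit in \eqref{eq:limitgap} has mass one against $K_y^{n+1}$. In particular $\chi\ne0$.

Call $i$ \emph{large} if $\ell_i/r\to\infty$. If a large label exists, then $0$ is large and $R/r\to\infty$. The large limiting scores are affine, and the other limiting cells are bounded. For a large $i\ne0$, the face $\bar\Sigma_{i0}$ therefore contains the distant part of an open cone in a hyperplane.

If $\chi_i$ did not vanish on that hyperplane, \eqref{eq:limitgap} would give
\[
 \liminf g(sr)/g(r)\ge cs^{m-2}
\]
for all large $s$. This contradicts \eqref{eq:envelope}, because $m\ge3$. So $\chi_i$ is a multiple of $\bar\psi_i$, and skewness gives $\chi_i=0$.

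Since $\chi\ne0$, some visible label is not large. By \eqref{eq:envelope},
\begin{equation}\label{eq:share}
 r^mt^2\asymp W.
\end{equation}

\emph{Step 4: a better model at all scales.}
Let $\Pi$ be the projection onto the orthogonal complement of the large scores of $\psi$. In the dilated coordinates put $\tilde\psi=\exp(t\Pi\mathsf A\Pi)\psi$. This tuple is standard and has the same large scores as $\psi$. Its visible scores differ from those of $\psi''$ by $o(t)$. Now return to the original coordinates and fix a large $L$.

Let $U=B_{Lr}\setminus B_{r/L}$ if $R/r\to\infty$, and $U=\R^n\setminus B_{r/L}$ otherwise. Estimate \eqref{eq:replace} also holds for $\tilde\psi$. With \eqref{eq:limitgap} and \eqref{eq:share} we obtain
\[
 \int_U\gamma_{\tilde\psi}\varpi_R=o(W),\qquad \int_U\gamma_\psi\varpi_R\ge c_1W,
\]
where $c_1>0$ is independent of $L$.

If $R/r\to\infty$, then outside $B_{Lr}$ the minimal score is a large one, and it is nonpositive. The scores that are not large are positive there and change by a factor $1+o(1)$. So $\gamma_{\tilde\psi}\le(1+o(1))\gamma_\psi$ outside $B_{Lr}$.

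On $B_r$ we have $\tilde\psi=\psi\circ\mathsf T/|D\mathsf T|$ for a M\"obius map with $|D\mathsf T|=1+O(t)$ and $|\mathsf Tx-x|\le h:=Ctr$. Note that $h^2\le CWr^{2-m}\to0$. By \eqref{eq:lorentz}, $|\psi_{il}(\mathsf Tx)-\psi_{il}(x)|\le Ch(1+|\psi_{il}(x)|)$. Hence for each fixed $\theta>0$,
\[
 \gamma_{\tilde\psi}\le(1+\theta)\gamma_\psi+C_\theta h\sum_{i<l}\mathbf 1_{\{|\psi_{il}|\le C_\theta h\}}\quad\text{on }B_r.
\]
By \eqref{eq:slab}, the integral of the last term against $\varpi_R$ over $B_{r/L}$ is at most $C_\theta h^2(r/L)^{m-2}\le C_\theta L^{2-m}W$. Altogether,
\[
 W_R(\tilde\psi)\le\bigl((1+\theta)(1-c_1)+C_\theta L^{2-m}+o(1)\bigr)W.
\]
Take $\theta$ small and then $L$ large. This contradicts the minimality of $\psi$.
\end{proof}

\section{Uniform Euclidean stability}\label{sec:euclid}
\begin{proposition}[Separate control of the calibration terms]\label{prop:strong}
Let $\Omega$ be a Euclidean cluster with volumes $v_i=\delta_i^n$, and put $\delta=\min\delta_i$. Suppose that $D=D(\Omega)\le\eta\delta^m$, with $\eta=\eta(n)$ small. Then there are a standard cluster $S=S(\psi)$ with the same volumes and a function $\phi$ as in Lemma~\ref{lem:calib}, with $\rho\asymp\delta$, such that
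\begin{equation}\label{eq:strong}
 \int e\dd\HH^m+\int\gamma_\psi\,\mu_1\dd x\le CD.
\end{equation}
For $i\ge1$ one also has $S_i\subset B_{C\delta_i}(x_0)$ and
\begin{equation}\label{eq:cells}
 |\Omega_i\sd S_i|\le CD^{1/2}\delta_i^{\frac{n+1}2},\qquad
 |\Omega_i\setminus B_{C\delta_i}(x_0)|\le C\delta_iD.
\end{equation}
All constants depend only on $n$.
\end{proposition}
\begin{proof}
Apply a similarity taking the point of Proposition~\ref{prop:visible} to $y_1$. Then $\delta\asymp1$ and $D\le C\eta$. By Lemma~\ref{lem:riesz}, $\df(y)\le C\eta$ at some $y$ within distance one of $y_1$.

The pairs of volumes and moments of partitions of $\Sn$ form a compact set, by Lyapunov's convexity theorem. The number $\Gamma_y(\psi)$ depends on $\Omega$ only through this pair. The equality case of Proposition~\ref{ext:sphere}(ii) therefore shows that $\inf W_2\le\eta_0$ if $\eta$ is small.

Now use Proposition~\ref{prop:ray} and Lemma~\ref{lem:riesz} repeatedly. If $\inf W_R\le CD$, then $\inf W_{2R}\le C'D\le\eta_0$ by the Harnack property. Hence $\inf W_{2R}\le CD$ with the original constant. The minimizing tuples are bounded, so Fatou's lemma gives a standard $\psi$ with $W:=W_\infty(\psi)\le CD$.

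The exterior is the only label with minimal $\alpha$. Otherwise a finite label would have minimal score on an infinite open cone. On a smaller cone $\gamma_\psi\ge c|x|$ off a set of finite measure, and then $W=\infty$.

Let $r\to\infty$ in Lemma~\ref{lem:match}. We obtain a standard tuple $\psi'$ with Euclidean volumes $v$. It follows that $1/\alpha_i\asymp\delta_i$. The estimates \eqref{eq:cells} hold for $S(\psi')$, and $|a_i|\le CW^{1/2}\delta_i^{-(n+1)/2}$.

We check that $W_\infty(\psi')\le CW$. On far parts, $\gamma_{\psi'}\le C\gamma_\psi$ by \eqref{eq:far}. Any other point of $\Omega_i\cap S_l(\psi')$, $i\ne l$, lies in $B_{Cs}$ with $s=\min(\delta_i,\delta_l)$. There
\[
 \gamma_{\psi'}\le2\gamma_\psi+h\mathbf 1_{\{|\psi_{il}|\le h\}},\qquad h=CW^{1/2}s^{\frac{3-n}2}.
\]
By \eqref{eq:slab}, the last term contributes at most $Ch^2s^{m-2}\le CW$.

Rename $\psi'$ as $\psi$. Take $\phi$ proportional to the projection of $Y_{y_1}$ onto the orthogonal complement of the scores. Then $\rho\asymp1$, $|x_0|\le C$ and $\mu_1\asymp\varpi_\infty$. This bounds the second integral in \eqref{eq:strong}. Since $\Br_1=0$, identity \eqref{eq:calib} bounds the first.
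\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Order the cells so that $\delta_1\ge\cdots\ge\delta_k$, and put $\delta_{k+1}=0$. Fix a small $\eta'=\eta'(n)$. Let $j$ be the largest index with $D+\delta_{j+1}^m\le\eta'\delta_j^m$, and let $j=0$ if there is none. Descending induction gives $\delta_i^m\le CD$ for $i>j$. These cells satisfy the asserted estimate for every $S$.

If $j\ge1$, merge the cells $i>j$ into the exterior, both in $\Omega$ and in a standard cluster with volumes $v$. By Lemma~\ref{lem:model}, both resulting $j$-clusters have deficit at most $D+C\delta_{j+1}^m$. This is at most $\eta\delta_j^m$, and also at most $CD$. Apply \eqref{eq:cells} to both, and identify the two standard $j$-clusters by an isometry.
\end{proof}

\section{Hyperbolic variational tools}\label{sec:tools}
\subsection{Minimizing the deficit}
\begin{lemma}[Attainment and confinement]\label{lem:confine}
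Let $v\in(0,M]^k$. The hyperbolic deficit attains its minimum among clusters with $0\le V_i\le v_i$. The finite cells of every minimizer lie in a ball of radius $C(n,M)|V|^{1/n}$.
\end{lemma}
\begin{proof}
Take a minimizing sequence whose volumes converge to $V$. Its perimeters are bounded. Delete the cells with $V_i=0$.

Fix a small $s$. Averaging $\mathbf 1_{\Omega_i}$ over balls of radius $s$ changes it by $O(s)$ in $L^1$. So each remaining cell fills at least half of some such ball. Give this part of the cell to the exterior. The volumes are now eventually below $V$, and distant balls restore them at cost $O(s^m)$. Let $s\to0$. A perimeter minimizer with volumes $V$, which exists by Proposition~\ref{ext:hyp}, attains the minimum.

Let $\Omega$ be any nonempty minimizer. Its film is connected by Proposition~\ref{ext:hyp}. Around a point of the film take more than $k/\theta$ consecutive spherical shells of width $2h$. One of them contains at most $\theta V_i$ of each cell $i\ge1$. Let $A_s$ be its concentric subshell of width $2s$, and let $u(s)$ be the volume of the finite cells in $A_s$.

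Giving $A_s$ to the exterior is admissible. By Lemma~\ref{lem:model}, it lowers $I_{-1}$ by at most $C\theta^{1/n}u^{m/n}$. Minimality and the isoperimetric inequality give, for almost every $s$,
\[
 P(\Omega;A_s)\le u'+C\theta^{1/n}u^{m/n},\qquad c_nu^{m/n}\le P(\Omega;A_s)+u'.
\]
For small $\theta$ we get $(u^{1/n})'\ge c$ wherever $u>0$. With $h=C|V|^{1/n}$ this forces $u(h/2)=0$. The connected film misses $A_{h/2}$ and therefore lies inside it.
\end{proof}

\subsection{The second variation at a double bubble}
Let $\bar S$ be a hyperbolic ball or standard double bubble, with faces $\bar\Sigma_{il}$. Let $\phi\ge0$ be a nonzero element of $\cQ$ orthogonal to its scores. Call a family $f_{il}=-f_{li}$ on the faces \emph{admissible} if
\[
 \sum_{i<l}\int_{\bar\Sigma_{il}}\left(\frac{f^2}\phi+\phi^2\Bigl|\nabla\frac f\phi\Bigr|^2\right)<\infty
\]
and $f_{01}+f_{12}+f_{20}=0$ on the triple junction. Let $\mathcal V_Yf$ be the vector with entries $\sum_l\int_{\bar\Sigma_{il}}f_{il}Y^{-n}$, and define
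\[
 Q_Y(f)=\frac12\sum_{i<l}\int_{\bar\Sigma_{il}}\left(\phi^2\Bigl|\nabla\frac f\phi\Bigr|^2Y^{-m}-m\tau_Y\frac{f^2}\phi Y^{-n}\right)+\frac m2\|\mathcal V_Yf\|_*^2.
\]
The norm uses the matrix $F$ of $\bar S$ in the metric $Y$. The sign assertion below is a form of the stability theorem of \cite{MX}. We include a proof because we need the equality case.

\begin{lemma}[The kernel does not depend on the metric]\label{lem:index}
For admissible $f$ one has $Q_{Y_H}(f)\ge0$. If $Q_{Y_H}(f)=0$, then $Q_1(f)=0$.
\end{lemma}
\begin{proof}
Use the normal form \eqref{eq:normal} for $Y_H$, and put $g=f/\phi^*$. The expression defining $Q_Y$ is conformally covariant. The faces become great hemispheres, or a single great sphere. For either metric write $Y=Y_0+Y'\cdot x$, where $Y_0>0$.

On a face let $\mathcal L=Y^n\operatorname{div}(Y^{-m}\nabla\,\cdot\,)$. For $b$ in the linear span of the face,
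\begin{equation}\label{eq:L}
 \mathcal L(b\cdot x)=-mY_0\,b\cdot x-mY'\cdot b.
\end{equation}
The function $\phi$ becomes $b_0+b\cdot x$ with $b\perp p_i$ for all $i$. It has zero conormal derivative and satisfies $\mathcal L\phi=-mY_0\phi+m\tau_Y$. Integration by parts gives
\begin{equation}\label{eq:Qflat}
 2Q_Y=\sum_{i<l}\int\bigl(|\nabla g_{il}|^2Y^{-m}-mY_0g_{il}^2Y^{-n}\bigr)+m\|\mathcal V_Yf\|_*^2.
\end{equation}
If $\phi$ vanishes at a point, cut off near it; the error tends to zero since $\int g^2/\phi<\infty$.

For both metrics, the M\"obius fields $g_{il}=a_{il}+(Ap_{il})\cdot x$, with $A$ skew, lie in the kernel of the bilinear form \eqref{eq:Qflat}. For $g_{il}=a_{il}$ this follows from \eqref{eq:weights}. For a rotation field the three cyclically oriented conormal derivatives agree. By \eqref{eq:L}, its pairing with an admissible $f'$ depends only on $\mathcal V_Yf'$. The pairing vanishes on the fields $a_{il}$, which realize every value of $\mathcal V_Y$. Hence it vanishes identically.

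Now let $Y=Y_H$. For a ball, $Y$ is constant on the face, and the assertion is the Poincar\'e inequality on $\mathbb S^m$ with its equality case.

For a double bubble, the rotation in the plane of $p_1,p_2$ has the same sign on the three cyclically oriented faces. Subtracting a M\"obius field, we may therefore assume $\int g_{il}Y^{-n}=0$ on each face. On each hemisphere $Y$ depends only on the polar angle $\vartheta$, so we may separate variables in the Neumann problem for $-\mathcal L$.

By \eqref{eq:L}, the least eigenvalue in angular degree one is $mY_0$. Its eigenfunctions are $b\cdot x$ with $b\perp p_1,p_2$. Higher degrees have larger eigenvalues.

Let $h$ be the first nonconstant radial eigenfunction, with eigenvalue $\lambda$. It is monotone, and we take it increasing in $\vartheta$. Then it is positive on the boundary. Green's formula and \eqref{eq:L} give
\[
 (\lambda-mY_0)\int h\,(-\cos\vartheta)\,Y^{-n}=\int_{\{\vartheta=\pi/2\}}h\,Y^{-m}>0.
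\]
The integral on the left is positive, since both factors increase and $h$ has mean zero. So $\lambda>mY_0$.

Thus $Q_{Y_H}\ge0$. Equality forces $g_{il}=b_{il}\cdot x$ with $b_{il}\perp p_1,p_2$. The junction condition gives $b_{01}+b_{12}+b_{20}=0$, so $g$ is a rotation field. The original $f$ is then a M\"obius field, and $Q_1(f)=0$.
\end{proof}

\section{Hyperbolic optimality and uniqueness}\label{sec:hyp}
\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Suppose the theorem fails for a sequence of volume vectors with $v_1,v_2\le M$ and $v_3,\ldots,v_k\to0$. For each of them, the problem in Lemma~\ref{lem:confine} has a nonstandard minimizer $\Omega$ with
\begin{equation}\label{eq:bad}
 D_{Y_H}(\Omega)\le0.
\end{equation}
Indeed, if the minimum is negative, any minimizer will do. If it is zero, take a nonstandard perimeter minimizer with volumes $v$.

Discard empty cells, and move a point of the film to the origin of the Poincar\'e ball. The finite cells then stay in a fixed compact set. By Proposition~\ref{ext:sphere}, the Euclidean deficit $D=D(\Omega)$ is positive. We again suppress the index and pass to subsequences.

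\emph{Step 1: separating the cells.}
Order the Euclidean volumes $\delta_1^n\ge\cdots\ge\delta_k^n$. Choose $j\ge0$ such that
\[
 \delta_i^m/D\to\infty\quad(i\le j),\qquad \delta_i^m=O(D)\quad(i>j).
\]
Let $\Omega'$ be obtained by merging the cells $i>j$ into the exterior. Let $\Sigma^\flat$ be the union of the interfaces that disappear. Then $D(\Omega')+\HH^m(\Sigma^\flat)\le CD$.

If $j\ge1$, apply Proposition~\ref{prop:strong} to $\Omega'$. From now on $S,\psi,\phi,e,\gamma$ refer to this cluster. For each fixed metric $Y$, Lemmas~\ref{lem:small} and~\ref{lem:calib} give
\begin{equation}\label{eq:master}
 D_Y(\Omega)=\int eY^{-m}+\int_{\Sigma^\flat}Y^{-m}-\int\gamma\mu_Y+\Br_Y
 -J\left(\Bigl(\int_{\Omega_i}Y^{-n}\Bigr)_{i>j}\right)+o(D).
\end{equation}
Terms referring to absent cells are zero. We shall see in each case that $S$ is relatively compact in the Poincar\'e ball.

If $\delta_1\to0$, then the finite cells of $\Omega$ shrink to the origin, by Lemma~\ref{lem:confine}. So do those of $S$, and $x_0,\rho\to0$. Hence $Y_H$ and $\mu_{Y_H}/\mu_1$ tend to one uniformly on all sets that contribute to \eqref{eq:master}. Each Euclidean term is $O(D)$, and $\Br_{Y_H}\ge0=\Br_1$. Thus $D_{Y_H}(\Omega)\ge D-o(D)$, contrary to \eqref{eq:bad}.

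Otherwise $\Omega$ converges in $L^1$ to a cluster $\bar S$ with one or two finite cells. By \eqref{eq:bad}, Proposition~\ref{ext:hyp} and the isoperimetric theorem, $\bar S$ is standard and the perimeters converge. Hence the area measures of $\Omega$ and $\Omega'$ converge to that of the film $\bar\Sigma$ of $\bar S$, and $D\to0$.

By \eqref{eq:cells}, also $S\to\bar S$. The scores of the surviving cells converge, and so does $\phi$; we keep the letters $\phi,x_0,\rho$ for the limits. If some cell of $S$ disappears, then $\rho=0$ and that cell shrinks to $x_0$. When $\rho=0$ we call $x_0$ the \emph{pole}.

\emph{Step 2: the normalized limit.}
By \eqref{eq:bathtub} and \eqref{eq:strong}, the measures $D^{-1/2}\mathbf 1_{\{\gamma>0\}}\dd x$ are bounded. Covering by balls shows that the $\theta$-neighborhood of the junction and the pole has mass $O(\theta^{1/2})$.

Near any other point of $\bar\Sigma_{il}$, labels different from $i,l$ occupy volume $O(D)$. On a normal fiber, exchanging a length $h$ between the cells $i$ and $l$ contributes at least $(\frac12-o(1))h^2$ to $\int\gamma$. Consequently, for the surviving labels,
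\[
 D^{-1/2}(\mathbf 1_{\Omega_i'}-\mathbf 1_{S_i})\dd x\ \rightharpoonup\ \sum_lf_{il}\,\HH^m\llcorner\bar\Sigma_{il},\qquad f_{il}=-f_{li}\in L^2.
\]
Moreover there are finite nonnegative measures $\mathsf w,\mathsf e,\mathsf v_i$ such that
\begin{gather*}
 D^{-1}\gamma\mu_1\dd x\rightharpoonup\tfrac12f^2\mu_1\,\HH^m\llcorner\bar\Sigma+\mathsf w,\qquad
 D^{-1}(e\,\HH^m+\HH^m\llcorner\Sigma^\flat)\rightharpoonup\mathsf e,\\
 D^{-n/m}\mathbf 1_{\Omega_i}\dd x\rightharpoonup\mathsf v_i\qquad(i>j).
\end{gather*}
The ratios $\mu_Y/\mu_1$ converge uniformly on the compact set to a continuous function $\lambda_Y\ge c\,\tau_YY^{-n}$. At the pole, $\lambda_Y=Y^{-m}$.

Let $i\le j$ and $\delta_i\to0$. The Euclidean volumes of $\Omega_i$ and $S_i$ agree. By \eqref{eq:cells}, their volumes in the metric $Y$ differ by
\[
 O\bigl(D^{1/2}\delta_i^{\frac{n+3}2}+\delta_iD\bigr)=o\bigl(D^{1/2}\delta_i^{\frac{n+1}2}\bigr).
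\]
The surviving block of $F^{-1}$ converges to the inverse matrix of $\bar S$, since all other edge weights tend to zero. Taylor's formula and \eqref{eq:green} now give $\Br_Y/D\to\frac m2\|\mathcal V_Yf\|_*^2$. Therefore $D_Y(\Omega)/D$ converges to
\begin{equation}\label{eq:limit}
 \mathsf D(Y)=\int Y^{-m}\dd\mathsf e-\frac12\int_{\bar\Sigma}f^2\mu_Y-\int\lambda_Y\dd\mathsf w
 +\frac m2\|\mathcal V_Yf\|_*^2-J\Bigl(\int Y^{-n}\dd\mathsf v\Bigr).
\end{equation}
We know that
\[
 \mathsf D(1)=1,\qquad \mathsf D(Y_H)\le0,\qquad \mathsf D(Y_y)\ge0\quad(y\in\UU).
\]

\emph{Step 3: the concentrated part.}
By \eqref{eq:weights} and the Cauchy--Schwarz inequality,
\[
 m\|\mathcal V_Yf\|_*^2\le m\sum_{i<l}\frac1{w_{il}}\Bigl(\int_{\bar\Sigma_{il}}fY^{-n}\Bigr)^2\le\int_{\bar\Sigma}f^2\mu_Y.
\]
So $\mathsf D(Y_y)\ge0$ implies
\begin{equation}\label{eq:reverse}
 J\Bigl(\int K_y^n\dd\mathsf v\Bigr)+\int\lambda_{Y_y}\dd\mathsf w\le\int K_y^m\dd\mathsf e.
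\end{equation}
Write $y=(z,r)$, and note that $\int(rK_y)^m\dd z=Cr^n$.

If $\phi(z)\ge c$, then $\lambda_{Y_y}\ge cr^{-n-1}$ on $B_r(z)$. Hence $\mathsf w(B_r(z))\le Cr^2\int(rK_y)^m\dd\mathsf e$. Integrating in $z$ and letting $r\to0$ shows that $\mathsf w$ is carried by the pole.

Put $\mathsf n=\mathsf e-\mathsf w$. Then \eqref{eq:reverse} reads $J(\int K_y^n\dd\mathsf v)\le\int K_y^m\dd\mathsf n$. Multiplying by $(r/2)^m$ and letting $r\to0$ gives
\begin{equation}\label{eq:atoms}
 \mathsf n\{z\}\ge J(\mathsf v\{z\})\quad\text{for every }z.
\end{equation}
In particular $\mathsf n\ge0$.

Let $\mathsf v^d$ be the nonatomic part of $\sum_i\mathsf v_i$. Then $\int(rK_y)^n\dd\mathsf v^d\to0$ uniformly in $z$. Since $m/n<1$, it follows that
\[
 \int(rK_y)^n\dd\mathsf v^d\le o(1)\int(rK_y)^m\dd\mathsf n.
\]
Integration in $z$ gives $\mathsf v^d=0$. So $\mathsf v$ is purely atomic.

\emph{Step 4: the diffuse part.}
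We claim that $f$ is admissible and that
\begin{equation}\label{eq:lsc}
 \mathsf e\ge\mathsf e_f:=\frac12\left(\phi^2\Bigl|\nabla\frac f\phi\Bigr|^2+\frac{\rho^2f^2}{\phi^2}\right)\HH^m\llcorner\bar\Sigma.
\end{equation}
Work away from the pole, and identify vectors with one-forms. Then
\[
 \varkappa:=D^{-1/2}\sum_i(\mathbf 1_{\Omega_i'}-\mathbf 1_{S_i})\,\mathrm d(\psi_i/\phi)\ \rightharpoonup\ \sum_{i<l}\frac{f_{il}}\phi\,\nu_{il}\,\HH^m\llcorner\bar\Sigma_{il}.
\]
The terms belonging to $S$ add up to an exact form. Hence, on the interfaces of $\Omega'$,
\[
 \phi\,\mathrm d\varkappa=-D^{-1/2}\sum_{i<l}\nu_{il}\wedge X_{il}\,\HH^m\llcorner\Sigma_{il}.
\]
We have $|\nu\wedge X|\le|X-\nu|$. By \eqref{eq:e} and \eqref{eq:strong}, these densities are bounded in $L^2$ of the area measures.

Apply joint lower semicontinuity for measures with $L^2$ densities \cite[Theorem 2.34]{AFP}. The exterior derivative of the limit of $\varkappa$ then has an $L^2$ density on $\bar\Sigma$. On an open face this density is $\mathrm d(f/\phi)\wedge\nu$, which gives the first term of \eqref{eq:lsc}. The part on the junction is a nonzero multiple of $(f_{01}+f_{12}+f_{20})\HH^{m-1}$, and so it vanishes.

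The second term matters only if $\rho>0$, when all cells of $S$ survive. Differentiate $D^{-1/2}\gamma\to0$ in distributions. This gives
\[
 D^{-1/2}\sum_{i<l}\psi_{il}\,\nu_{il}\,\HH^m\llcorner\Sigma_{il}\ \rightharpoonup\ \sum_{i<l}f_{il}\,\nu_{il}\,\HH^m\llcorner\bar\Sigma_{il}.
\]
The same semicontinuity theorem, applied to the second summand of \eqref{eq:e}, completes \eqref{eq:lsc}. Finally $\int f^2/\phi<\infty$ by Step 2.

\emph{Step 5: conclusion.}
The measure $\mathsf n'=\mathsf n-\mathsf e_f$ is nonnegative and has the same atoms as $\mathsf n$. Formula \eqref{eq:limit} becomes
\[
 \mathsf D(Y)=Q_Y(f)+\left[\int Y^{-m}\dd\mathsf n'-J\Bigl(\int Y^{-n}\dd\mathsf v\Bigr)\right].
\]
By \eqref{eq:atoms} and Lemma~\ref{lem:small}, the bracket is nonnegative. It vanishes exactly when $\mathsf v$ and $\mathsf n'$ are carried by a single point $z$ and $\mathsf n'\{z\}=J(\mathsf v\{z\})$. This condition does not involve $Y$.

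Since $\mathsf D(Y_H)\le0$, Lemma~\ref{lem:index} shows that both summands vanish for $Y=Y_H$. By that lemma and the preceding paragraph, both vanish for $Y=1$ as well. This contradicts $\mathsf D(1)=1$.
\end{proof}

\begin{remark}[Limits of this argument]
The threshold $\eps(n,M)$ comes from compactness and is not explicit. The number of arbitrary volumes is two because the limit $\bar S$ is identified by the double-bubble theorem. The argument gives no information on a minimizer with three cells of arbitrary size. The condition $n\ge4$ enters through the exponent $m-2$ in Sections~\ref{sec:ray} and~\ref{sec:euclid}. It ensures that translating the model at one scale has negligible cost at much smaller scales.
\end{remark}

\end{document}
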